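\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Circ}{\mathbb{S}}
\newcommand{\co}[1]{\overline{#1}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\NP}{\mathbf{NP}}
\newcommand{\PSPACE}{\mathbf{PSPACE}}
\newcommand{\PosSLP}{\mathbf{PosSLP}}

\title{Polytope Collision in Every Dimension, for Almost All Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
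The \emph{Polytope-Collision Problem} asks, for a $d\times d$ matrix $A$ and polytopes $P_1,P_2\subseteq\RR^d$, whether $A^nP_1$ meets $P_2$ for some $n\in\NN$. Almagor, Ouaknine and Worrell placed it in $\PSPACE$ for $d\le3$. From dimension four onwards, a procedure for all inputs would settle open questions in number theory.

We show that this obstruction is confined to exceptional matrices. The problem is decidable in every dimension, for arbitrary polytopes, whenever the characteristic polynomial of $A$ has alternating or symmetric Galois group over the field of definition of the input. For rational polytopes this covers almost all integer matrices. The complexity is $\NP^{\PosSLP}\subseteq\PSPACE$, even when $d$ is part of the input. We obtain the same bound for all instances with $d\le3$. In fixed dimension we also give an algorithm that takes polynomial time when $A$ is rational and written in unary. For binary input we prove that the problem is $\NP$-hard already in the plane.

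The proof describes a collision by the signs of certain minors. Galois symmetry prevents the leading terms of these minors from cancelling, so that each minor oscillates with at most one frequency. Baker's theorem then determines its sign.
\end{abstract}

\section{Introduction}\label{sec:intro}

A linear loop repeatedly replaces a vector $x\in\RR^d$ by $Ax$. The basic verification question about such a loop is whether it can lead from a given source to a given target. When both are points, this is the Orbit Problem, which Kannan and Lipton solved in polynomial time~\cite{KL86}. When the target is a hyperplane, it is the Skolem Problem, which is still open from order five. Chonev, Ouaknine and Worrell~\cite{COW15} studied a point source and a polytope target. They proved decidability for $d\le3$ and for targets of dimension at most two. They also showed that a procedure for $d=4$ would solve the Skolem Problem at order five, and would compute Diophantine approximation types that nobody knows how to compute.

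To verify safety one needs a whole set of initial states. This leads to the \textbf{Polytope-Collision Problem}: given a matrix $A$ and polytopes $P_1,P_2\subseteq\RR^d$, all with real algebraic entries, decide whether $A^nP_1\cap P_2\ne\emptyset$ for some $n\in\NN=\{0,1,\dots\}$. Polytopes are given by linear inequalities and may be unbounded. Almagor, Ouaknine and Worrell~\cite{AOW17} proved that the three-dimensional case, 3DPCP, is in $\PSPACE$. They later extended decidability to semialgebraic sets~\cite{AOW19} and to first-order queries~\cite{AOW21}, again for $d\le3$. The main advances in higher dimension start from a single point and require a small target. Examples are semialgebraic targets that are curves or lie in a three-dimensional subspace~\cite{KLO22}, and subspaces whose dimension is logarithmic in that of the orbit~\cite{BV26}.

In this paper we restrict neither the dimension nor the polytopes. We exclude a sparse set of matrices instead. Let $K\subseteq\RR$ be the field generated by all the numbers in an instance. We call the instance
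\begin{itemize}
\item \emph{generic} if $d\ge4$, the characteristic polynomial $\chi_A$ has distinct roots, and its Galois group over $K$ contains the alternating group $\Alt_d$;
\item \emph{elementary} if all eigenvalues of $A$ are real, or if $A$ is diagonalisable and has exactly two non-real eigenvalues, counted with multiplicity;
\item \emph{admissible} if it is generic or elementary.
\end{itemize}
Every instance with $d\le3$ is elementary. Our main result is the following.

\begin{theorem}\label{thm:main}
The Polytope-Collision Problem is decidable for admissible instances of every dimension. It is in $\NP^{\PosSLP}$ for generic instances, with $d$ part of the input, and for admissible instances of any fixed dimension. In particular, 3DPCP is in $\NP^{\PosSLP}$.
\end{theorem}

The class $\NP^{\PosSLP}$ lies in the counting hierarchy, and hence in $\PSPACE$~\cite{ABKM09}.

For rational input, genericity is a property of $A$ alone, and it is unaffected by rational scaling. It is also the typical case. For fixed $d\ge4$, the proportion of integer matrices with entries in $[-H,H]$ that fail to be generic is $O(H^{-1/2}\log H)$, by Cohen's quantitative form of Hilbert's irreducibility theorem~\cite{Coh81}; see~\cite{AO25,BGS26} for recent work on this count. If instead the entries are independent and uniform in $\{1,\dots,210\}$, then $A$ is generic with probability tending to $1$ as $d\to\infty$~\cite{Ebe22}. To our knowledge, decidability of collision for typical matrices was not known in any dimension $d\ge4$.

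In fixed dimension we can say more. Let $\lambda_1,\dots,\lambda_d$ be the eigenvalues of $A$. For $I\subseteq[d]=\{1,\dots,d\}$ write $\lambda_I=\prod_{i\in I}\lambda_i$, and define the \emph{gap} of $A$ by
\[
\delta(A)=\min\bigl(\{1\}\cup\{\log|\lambda_I/\lambda_J| : |\lambda_I|>|\lambda_J|>0\}\bigr).
\]

\begin{theorem}\label{thm:fast}
Fix $d$. Admissible instances of dimension $d$ can be decided deterministically in time polynomial in the input length and in $1/\delta(A)$. In particular, polynomial time suffices
\begin{enumerate}
\item for admissible instances in which $A$ is rational and written in unary;
\item for all instances with rational polytopes and with $A$ in a certain set of integer matrices of density one.
\end{enumerate}
\end{theorem}

Unless $\mathbf{P}=\NP$, the dependence on the gap cannot be removed.

\begin{theorem}\label{thm:hard}
For every fixed $d\ge2$, the Polytope-Collision Problem is $\NP$-hard. This remains true when the input is rational, $P_1$ is a point, $P_2$ is a box, and $\chi_A$ has Galois group $\Sym_d$.
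\end{theorem}

Lower bounds for the decidable cases with a point source, and upper bounds below $\PSPACE$, were both asked for in~\cite{COW15}. The classical $\NP$-hardness proof for the Skolem Problem~\cite{BP02} needs unbounded dimension. Indeed, at each fixed order the search for a zero below a given binary bound is in $\mathbf{coRP}$~\cite{BOW26}.

Let us explain why Theorem~\ref{thm:main} needs more than typical behaviour of the eigenvalues. Almost all integer polynomials have at most two roots of largest modulus~\cite{DS16}, and recurrences with such dominant roots are handled by Baker's theorem~\cite{MST84,Ver85}. Collisions, however, are governed by minors of $A^n$, whose characteristic roots are products of eigenvalues. These products have equal moduli even for typical $A$. Suppose that $d=4$ and the eigenvalues are $\alpha,\co\alpha,\beta,\co\beta$, with $|\alpha|>|\beta|$. A linear combination of $2\times2$ minors of $A^n$ consists of a term in $|\alpha|^{2n}$, four terms of order $|\alpha\beta|^n$, and a term in $|\beta|^{2n}$. If the polytopes made the first coefficient vanish, we would face four dominant roots and one smaller root. That is the open case of the Skolem Problem at order five. For a generic instance this cannot happen: the six coefficients are Galois conjugates, so they vanish together or not at all.

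The paper proceeds as follows. In Section~\ref{sec:system} we express a collision as a system of sign conditions on minors, using linear programming bases. This replaces the case analysis of edges and faces in~\cite{AOW17}, and works in any dimension. In Section~\ref{sec:solve} we show that, beyond a computable threshold, each minor has the sign of a simple dominant term, and we decide whether these signs can be correct simultaneously. Section~\ref{sec:hard} proves Theorem~\ref{thm:hard}, by making a slow spiral test a quadratic congruence. Section~\ref{sec:conclusions} assembles the algorithms.

The overall plan comes from~\cite{COW15,AOW17}: Baker's theorem gives a threshold, a density argument treats the times above it, and a $\PosSLP$ oracle treats the times below it. Decidability of elementary instances is within reach of the methods of those papers and of~\cite{AOW19}, and we include these instances for the sake of the running times. The new contributions are the generic case, Theorem~\ref{thm:fast}, and the lower bound.

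\section{Mathematical Tools}\label{sec:tools}

All constants implied by $O(\cdot)$ are effective. They are absolute, except that they may depend on $d$ when $d$ is declared fixed. We write $\Circ$ for the unit circle in $\CC$.

\subsection{Algebraic numbers}

The \emph{standard representation} of an algebraic number consists of its minimal polynomial over $\ZZ$ and a rational disc that isolates it. Root finding, comparison, and any bounded number of arithmetic operations take polynomial time in this representation~\cite{BPR06,Coh93}.

The entries of the polytopes are given in standard representation. The entries of $A$ are given as rational polynomials in one real algebraic number $\theta$. This convention is no restriction when $A$ is rational, nor when $d$ is fixed, since a primitive element can then be computed in polynomial time. We denote the input length by $L$. The eigenvalues of $A$ can be computed in time $L^{O(1)}$: take the norm of $\chi_A$ from $\QQ(\theta)[x]$ to $\QQ[x]$, and test each of its roots against $\chi_A$.

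Let $h$ be the absolute logarithmic Weil height~\cite{Wal00}. It is invariant under conjugation, and satisfies
\[
h(\alpha\pm\beta)\le h(\alpha)+h(\beta)+\log2,\qquad
h(\alpha\beta^{\pm1})\le h(\alpha)+h(\beta),\qquad h(\alpha^n)=|n|\,h(\alpha).
\]
For $T\ge2$, we call a number \emph{$T$-bounded} if its degree and height are at most $T$. A number with a standard representation of length $L$ is $O(L)$-bounded. Starting from $T$-bounded numbers, a bounded number of arithmetic operations, conjugations and solutions of quadratic equations produces $T^{O(1)}$-bounded numbers. We use \emph{Liouville's inequality}
\begin{equation}\label{eq:liouville}
\bigl|\log|\alpha|\bigr|\le\deg(\alpha)\,h(\alpha)\qquad(\alpha\ne0).
\end{equation}
Applied to $|\lambda_I/\lambda_J|-1$, it shows that $\delta(A)\ge2^{-L^{O(1)}}$ when $d$ is fixed.

We need three further results.
\begin{itemize}
\item (Dobrowolski~\cite{Dob79}.) If $\gamma\ne0$ is algebraic and not a root of unity, then $1/h(\gamma)=O(\deg(\gamma)^2)$.
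\item (Baker--W\"ustholz~\cite{BW93}.) Let $\alpha_1,\alpha_2,\alpha_3$ be nonzero and $T$-bounded, and let $b_1,b_2,b_3$ be integers of absolute value at most $B\ge3$. If $\Lambda=\sum_ib_i\log\alpha_i$, with principal logarithms, is nonzero, then $|\Lambda|\ge B^{-T^{O(1)}}$.
\item (Kronecker.) If $\gamma_1,\dots,\gamma_s\in\Circ$ are multiplicatively independent, then the points $(\gamma_1^n,\dots,\gamma_s^n)$ are dense in $\Circ^s$ as $n$ ranges over any infinite arithmetic progression.
\end{itemize}
The first two have the following standard consequence.

\begin{lemma}\label{lem:baker}
Let $\gamma$ and $\xi$ be $T$-bounded, where $\gamma\in\Circ$ is not a root of unity. Then $|\gamma^n-\xi|\ge n^{-T^{O(1)}}$ for all $n>T^{O(1)}$.
\end{lemma}
\begin{proof}
If $|\xi|\ne1$, apply \eqref{eq:liouville} to $1-|\xi|$. Suppose $|\xi|=1$. The equality $\gamma^n=\xi$ forces $n=h(\xi)/h(\gamma)=O(T^3)$. For larger $n$, choose $k\in\ZZ$ so that $\Lambda=n\log\gamma-\log\xi-2k\log(-1)$ has $|\Lambda|\le\pi$. Then $\Lambda$ is nonzero and purely imaginary, $|2k|\le n+2$, and $|\gamma^n-\xi|=|e^\Lambda-1|\ge2|\Lambda|/\pi$. Now apply the Baker--W\"ustholz bound.
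\end{proof}

\subsection{Arithmetic circuits}

The problem $\PosSLP$ asks whether a circuit over $+,-,\times$ with input $1$ computes a positive integer. The next lemma uses the Newton iteration technique of~\cite{Tiw92,ABKM09}. We prove it in Appendix~\ref{apx:circuits}.

\begin{lemma}\label{lem:circuit}
Consider a circuit over $+,-,\times,\div$ that never divides by zero, and whose inputs are real algebraic numbers in standard representation. Let $S$ be its total length, including the inputs. Then its value is $2^{O(S)}$-bounded, and the sign of the value is computable in polynomial time with a $\PosSLP$ oracle.
\end{lemma}

Complex numbers are handled as pairs of reals. Determinants have division-free circuits of polynomial size~\cite{Ber84}.

\subsection{First-order theory of the reals}

By Tarski's quantifier elimination, a fixed first-order formula over the reals is equivalent to a fixed Boolean combination of polynomial sign conditions in its free variables~\cite{BPR06}. We use this once.

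\begin{lemma}\label{lem:arcs}
Let $f_l(z)=c_l+\re(a_lz)$ for $1\le l\le m$, where $c_l\in\RR$ and $a_l\in\CC$. Whether all $f_l$ are positive at some common point of $\Circ$ can be decided by $O(m^2)$ sign evaluations. Each evaluates a fixed polynomial at the real and imaginary parts of the coefficients of at most two of the $f_l$.
\end{lemma}
\begin{proof}
If some $f_l$ is identically zero, the answer is no. Otherwise each $f_l$ has at most two zeros on $\Circ$. Call these zeros, and the point $1$, \emph{candidates}. The set on which all $f_l$ are positive is empty, or the whole circle, or a union of open arcs whose endpoints are candidates. So it is nonempty if and only if there is a candidate such that each $f_{l'}$ is positive on a short open arc that starts there and runs anticlockwise. Order the zeros of $f_l$ lexicographically. For $i=1,2$, the statement ``$f_l$ has an $i$th zero, and $f_{l'}$ is positive just after it'' is a fixed first-order formula in six real variables. The candidate $1$ is treated likewise.
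\end{proof}

\section{From Collision to a System of Inequalities}\label{sec:system}

\subsection{Intersection of polytopes}

Write $P_i=\{x:B_ix\le c_i\}$. For a $d\times d$ matrix $X$, put
\[
W(X)=\begin{pmatrix}B_1\\B_2X\end{pmatrix},\qquad c=\begin{pmatrix}c_1\\c_2\end{pmatrix}.
\]
Then $XP_1$ meets $P_2$ exactly when $W(X)x\le c$ has a solution. Let $m$ be the number of rows of this system.

A \emph{basis} is a pair of sets $R\subseteq[m]$ and $C\subseteq[d]$ with $|R|=|C|$. Its \emph{tests} are the following polynomials in the entries of $X$:
\[
\Delta(X)=\det W(X)_{R,C},\qquad
\Delta_i(X)=\det\begin{pmatrix}W(X)_{R,C}&c_R\\W(X)_{i,C}&c_{\{i\}}\end{pmatrix}\quad(i\in[m]\setminus R).
\]
Subscripts select rows and columns, and the empty determinant is $1$. The basis \emph{certifies} $X$ if
\begin{equation}\label{eq:system}
\Delta(X)\ne0\qquad\text{and}\qquad\Delta(X)\,\Delta_i(X)\ge0\quad\text{for all }i\notin R.
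\end{equation}

\begin{lemma}\label{lem:basis}
$XP_1\cap P_2\ne\emptyset$ if and only if some basis certifies $X$.
\end{lemma}
\begin{proof}
Write $W=W(X)$. Suppose $\Delta(X)\ne0$, and define $x$ by $x_C=W_{R,C}^{-1}c_R$, with zeros outside $C$. The constraints in $R$ hold with equality at $x$. By the Schur complement formula, $\Delta_i(X)=\Delta(X)\,(c-Wx)_i$. Thus \eqref{eq:system} says precisely that $x$ solves the system.

Conversely, suppose that the system has a solution. Let $C$ index a basis of the column space of $W$. The polyhedron $\{y:W_{[m],C}\,y\le c\}$ is nonempty and contains no line, so it has a vertex. Let $R$ consist of $|C|$ linearly independent constraints that are tight at this vertex. Then $(R,C)$ certifies $X$.
\end{proof}

\subsection{The form of the tests}

\begin{lemma}\label{lem:minors}
Let $u$ be a test, and let $k$ be the number of its rows that come from $P_2$. Then $u(X)$ is a $K$-linear combination of minors of $X$ of orders $k$ and $k-1$, with coefficients independent of $X$.
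\end{lemma}
\begin{proof}
Up to sign, $u(X)$ is a minor of $(W(X)\mid c)$. The upper block of this matrix is constant, and the lower block is $(B_2\mid c_2)(X\oplus1)$. Expand along the $k$ lower rows by Laplace's formula, and apply the Cauchy--Binet formula. This writes $u(X)$ as a $K$-linear combination of minors of $X\oplus1$ of order $k$. Each of those is zero, or a minor of $X$ of order $k$ or $k-1$.
\end{proof}

Now suppose that $A$ has distinct eigenvalues, and consider its spectral projections
\[
\Pi_i=\prod_{j\ne i}\frac{A-\lambda_j\mathrm{Id}}{\lambda_i-\lambda_j}.
\]
The Galois group $G$ of $\chi_A$ over $K$ acts on $[d]$ by $\sigma(\lambda_i)=\lambda_{\sigma(i)}$. Since $K\subseteq\RR$, complex conjugation belongs to $G$.

\begin{lemma}\label{lem:coeff}
Let $A$ have distinct eigenvalues, and let $u$ and $k$ be as in Lemma~\ref{lem:minors}. Then
\begin{equation}\label{eq:expansion}
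u(A^n)=\sum_{|I|\in\{k-1,k\}}a_I\lambda_I^n\qquad(n\in\NN),
\end{equation}
where $\sigma(a_I)=a_{\sigma(I)}$ for all $\sigma\in G$. Moreover, writing $\Pi_I=\sum_{i\in I}\Pi_i$, we have
\begin{equation}\label{eq:coeff}
a_I=\tfrac12\bigl(u(\Pi_I)+(-1)^{|I|}u(-\Pi_I)\bigr).
\end{equation}
\end{lemma}
\begin{proof}
Let $z_1,\dots,z_d$ be indeterminates. The matrix $X(z)=\sum_iz_i\Pi_i$ is conjugate to $\operatorname{diag}(z_1,\dots,z_d)$ by a constant matrix. By Cauchy--Binet, its minors of order $j$ are linear combinations of the monomials $z_I=\prod_{i\in I}z_i$ with $|I|=j$. Lemma~\ref{lem:minors} therefore gives $u(X(z))=\sum_{|I|\in\{k-1,k\}}a_Iz_I$ for some constants $a_I$. Setting $z_i=\lambda_i^n$ yields \eqref{eq:expansion}.

If $|I|\in\{k-1,k\}$, then $u(t\Pi_I)=a_It^{|I|}+bt^{|I|-1}$ for some $b$, and \eqref{eq:coeff} follows. Finally, $u$ has coefficients in $K$ and $\sigma(\Pi_I)=\Pi_{\sigma(I)}$. So \eqref{eq:coeff} gives $\sigma(a_I)=a_{\sigma(I)}$.
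\end{proof}

\section{Solving the System}\label{sec:solve}

The purpose of this section is to dispose of all large $n$ at once.

\begin{proposition}\label{prop:tail}
For an admissible instance one can compute a threshold $N\in\NN$ and decide, for any given basis, whether it certifies $A^n$ for some $n>N$. The following bounds hold.
\begin{enumerate}
\item[(a)] For generic instances of arbitrary dimension, $N\le2^{L^{O(1)}}$, and the computation takes time $L^{O(1)}$ with a $\PosSLP$ oracle.
\item[(b)] For admissible instances of fixed dimension, $N\le(L/\delta(A))^{O(1)}$, and the computation takes time $L^{O(1)}$ with no oracle.
\end{enumerate}
\end{proposition}

We first prove two lemmas that serve both kinds of instance, and then treat each kind in turn.

\subsection{Dominant functions}

The first lemma plays the role of the main lemma of~\cite{AOW17}. Our dominant functions have degree one, which allows a short proof.

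\begin{lemma}\label{lem:dominant}
Let $a\in\CC$ and $c\in\RR$ be $T$-bounded and not both zero, and put $f(z)=c+\re(az)$. Let $\gamma\in\Circ$ be $T$-bounded and not a root of unity. Let $n>T^{O(1)}$, and let $r_n\in\RR$ satisfy $|r_n|\le e^{T-n/T}$. Then
\[
\sgn\bigl(f(\gamma^n)+r_n\bigr)=\sgn f(\gamma^n)\ne0.
\]
If $a=0$, then $\gamma$ plays no role.
\end{lemma}
\begin{proof}
If $a=0$, then $|f|\ge e^{-T^2}$ by \eqref{eq:liouville}. Otherwise, for $z\in\Circ$,
\[
zf(z)=\tfrac a2z^2+cz+\tfrac{\co a}2=\tfrac a2(z-\xi_1)(z-\xi_2),
\]
where $\xi_1$ and $\xi_2$ are $T^{O(1)}$-bounded. Apply \eqref{eq:liouville} to $a$, and Lemma~\ref{lem:baker} to the other two factors. In both cases we get an absolute constant $E\ge1$ such that $|f(\gamma^n)|\ge n^{-T^E}$ for $n>T^E$. If $n>9T^{2E+2}$, then $T+T^E\log n\le3T^E\sqrt n<n/T$, and hence $|r_n|<|f(\gamma^n)|$.
\end{proof}

Fix a basis, a threshold $N$, a parity $r\in\{0,1\}$, and numbers $\gamma_1,\dots,\gamma_s\in\Circ$. Put $\mathcal N=\{n>N:n\equiv r\bmod2\}$. We call a test $u$ \emph{null} if $u(A^n)=0$ for all $n\in\mathcal N$. We say that $u$ is \emph{governed} by a function $f_u(z)=c_u+\re(a_uz)$ and an index $j(u)$ if
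\[
\sgn u(A^n)=\sgn f_u(\gamma_{j(u)}^n)\ne0\qquad\text{for all }n\in\mathcal N.
\]
When $f_u$ is constant we take $j(u)=0$, with $\gamma_0=1$.

\begin{lemma}\label{lem:torus}
Suppose that $\gamma_1,\dots,\gamma_s$ are multiplicatively independent, and that every test is null or governed. Then the basis certifies $A^n$ for some $n\in\mathcal N$ if and only if the following holds: $\Delta$ is not null, and there is a sign $\omega=\pm1$ such that, for each $j$, the inequalities
\[
\omega f_u(z)>0\qquad(u\text{ governed},\ j(u)=j)
\]
have a common solution $z\in\Circ$.
\end{lemma}
\begin{proof}
For $n\in\mathcal N$, the system \eqref{eq:system} says that $\Delta$ is not null and that all governed tests have the same sign $\omega$ at $A^n$. If so, then $z=\gamma_j^n$ solves the $j$th set of inequalities. Conversely, suppose that each set has a solution. The inequalities with $j=0$ are constant, so they hold. Those with $j\ge1$ define nonempty open subsets of $\Circ$. By Kronecker's theorem, $(\gamma_1^n,\dots,\gamma_s^n)$ lies in the product of these subsets for some $n\in\mathcal N$.
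\end{proof}

Once the functions $f_u$ are known, Lemma~\ref{lem:arcs} decides this criterion.

\subsection{The generic case}\label{sec:generic}

We start with the multiplicative relations among the eigenvalues. Results of this kind are well known~\cite{Smy86,Dix97}, and we include a proof of the version we need.

\begin{lemma}\label{lem:relations}
In a generic instance the eigenvalues are nonzero, and $\prod_i\lambda_i^{e_i}=1$ with $e\in\ZZ^d$ implies $e_1=\dots=e_d$. Consequently:
\begin{enumerate}
\item no eigenvalue has modulus $1$;
\item two distinct eigenvalues of equal modulus are complex conjugates;
\item the numbers $\lambda_i/|\lambda_i|$ with $\im\lambda_i>0$ are multiplicatively independent.
\end{enumerate}
\end{lemma}
\begin{proof}
The group $G$ is transitive, so $\chi_A$ is irreducible and its roots are nonzero. The exponent vectors of relations form a $G$-stable lattice $\mathcal L\subseteq\ZZ^d$. Suppose that $e\in\mathcal L$ is not constant. For a suitable $\sigma\in G$, the vector $\sigma e-e\in\mathcal L$ is nonzero and has coordinate sum zero. As $d\ge4$, the group $G$ is $2$-transitive, so it acts irreducibly on the sum-zero subspace of $\QQ^d$. Hence $\QQ\mathcal L$ contains that subspace, and every ratio $\lambda_i/\lambda_j$ is a root of unity.

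Choose $t\ge1$ with $\lambda_1^t=\dots=\lambda_d^t$. This common value $b$ is fixed by $G$, so $b\in K$. Thus $G$ is a quotient of the Galois group of $x^t-b$ over $K$. The latter group has a cyclic normal subgroup with abelian quotient, so its commutator subgroup is cyclic. The commutator subgroup of $G$ is then cyclic too. But it contains the commutator subgroup of $\Alt_4$, which is the Klein four-group. This contradiction proves the first assertion.

A failure of (1) would give the relation $\lambda_i\co{\lambda_i}=1$, which involves at most two of the $d$ eigenvalues. A failure of (2) would give $\lambda_i\co{\lambda_i}(\lambda_j\co{\lambda_j})^{-1}=1$, and a failure of (3) would give a nontrivial relation $\prod(\lambda_i/\co{\lambda_i})^{e_i}=1$. These last two relations have exponents of both signs. So none of the three exponent vectors is constant.
\end{proof}

Order the eigenvalues so that $|\lambda_1|\ge\dots\ge|\lambda_d|$. By Lemma~\ref{lem:relations}, the only ties are conjugate pairs, and in each pair we put the member with positive imaginary part first. Let $\varepsilon$ be the least of $1$, the numbers $|\log|\lambda_i||$, and the numbers $\log|\lambda_i/\lambda_j|$ with $|\lambda_i|>|\lambda_j|$. Then $\varepsilon\ge\delta(A)$. Each number in this list involves at most two eigenvalues, so \eqref{eq:liouville} gives $\varepsilon\ge2^{-L^{O(1)}}$ even when $d$ is not fixed.

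The following lemma is the heart of the argument.

\begin{lemma}\label{lem:onefreq}
Consider a generic instance, a parity $r$, and a test $u$ with expansion \eqref{eq:expansion}. Either all $a_I$ are zero, or there is $j\in\{k-1,k\}$ such that, for all $n\equiv r\bmod2$,
\[
\frac{u(A^n)}{|\lambda_{[j]}|^n}=f(\gamma^n)+r_n,\qquad|r_n|\le2^de^{-\varepsilon n}\max_I|a_I|.
\]
Here $f$ is either a nonzero real constant, or $f(z)=\re(az)$ with $a\ne0$. In the second case $\gamma=\lambda_j/|\lambda_j|$ and $\im\lambda_j>0$.
\end{lemma}
\begin{proof}
The group $\Alt_d$ is transitive on the subsets of $[d]$ of any given size. By Lemma~\ref{lem:coeff}, the coefficients $a_I$ with $I$ of a given size are therefore all zero or all nonzero. Call the size \emph{present} in the second case. If no size is present, we are done. If exactly one is present, let $j$ be that size. If both are present, take $j=k$ when $|\lambda_k|>1$, and $j=k-1$ when $|\lambda_k|<1$. Among sets of size $i$, the largest value of $|\lambda_I|$ is $|\lambda_{[i]}|$. Since $\lambda_{[k]}=\lambda_k\lambda_{[k-1]}$, every set $I$ of the other present size satisfies
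\begin{equation}\label{eq:small}
|\lambda_I|\le e^{-\varepsilon}|\lambda_{[j]}|.
\end{equation}

Now let $I=\{i_1<\dots<i_j\}$ have size $j$. Then $|\lambda_{i_t}|\le|\lambda_t|$ for each $t$. If any of these inequalities is strict, then \eqref{eq:small} holds. If none is strict, then by Lemma~\ref{lem:relations}(2) there are two possibilities: $I=[j]$, or else $\lambda_{j+1}=\co{\lambda_j}$ and $I=[j-1]\cup\{j+1\}$. We place all terms that satisfy \eqref{eq:small} in $r_n$. There are at most $2^d$ of them.

If $[j]$ is closed under complex conjugation, only the term $I=[j]$ remains. Both $a_{[j]}$ and $\lambda_{[j]}$ are real, and we take
\[
f=a_{[j]}(\sgn\lambda_{[j]})^r.
\]
Otherwise $\lambda_{j+1}=\co{\lambda_j}$, the product $\lambda_{[j-1]}$ is real, and the two remaining terms are complex conjugates. We take
\[
f(z)=\re\bigl(2a_{[j]}(\sgn\lambda_{[j-1]})^r\,z\bigr).
\]
In both cases $a_{[j]}\ne0$, because the size $j$ is present.
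\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tail} for generic instances]
By \eqref{eq:coeff}, the real and imaginary parts of each $a_I$ are computed by circuits of length $L^{O(1)}$. The inputs of these circuits are $\theta$, the entries of the polytopes, and the real and imaginary parts of the eigenvalues. By Lemma~\ref{lem:circuit}, all $a_I$ are $2^{L^{O(1)}}$-bounded, and so $\log|a_I|\le2^{L^{O(1)}}$ whenever $a_I\neq0$. Also $1/\varepsilon\le2^{L^{O(1)}}$. Thus Lemma~\ref{lem:dominant} applies to the expression in Lemma~\ref{lem:onefreq} with a single $T=2^{L^{O(1)}}$, valid for all tests of all bases. We obtain $N=T^{O(1)}$ such that, for each parity, every test is null or governed. The $\gamma$'s that occur are multiplicatively independent by Lemma~\ref{lem:relations}(3), so Lemma~\ref{lem:torus} applies.

The sum \eqref{eq:expansion} may have exponentially many terms, but we never write it out. To find $j$ and $f$ it is enough to test $a_{[k-1]}$ and $a_{[k]}$ for zero, where they are defined, and to compare $|\lambda_k|$ with $1$. The coefficients of $f$ are again given by circuits of polynomial length. By Lemmas~\ref{lem:arcs} and~\ref{lem:circuit}, the criterion of Lemma~\ref{lem:torus} can be checked for both parities in polynomial time with a $\PosSLP$ oracle. This proves (a).

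If $d$ is fixed, each $a_I$ is obtained by a bounded number of operations from a bounded number of entries and eigenvalues. Its standard representation is then computable in polynomial time, and it is $L^{O(1)}$-bounded. Since $\varepsilon\ge\delta(A)$, we can take $T=(L/\delta(A))^{O(1)}$. All the sign evaluations take polynomial time without an oracle. This proves (b).
\end{proof}

\subsection{The elementary case}\label{sec:elementary}

Here $d$ is fixed. The minors of $A^n$ of order $j$ are the entries of $(\bigwedge^jA)^n$, and the eigenvalues of $\bigwedge^jA$ are the $\lambda_I$ with $|I|=j$. By Lemma~\ref{lem:minors}, every test therefore satisfies
\begin{equation}\label{eq:exppoly}
u(A^n)=\sum_\mu p_\mu(n)\,\mu^n\qquad(n\ge2^d).
\end{equation}
The sum runs over the distinct nonzero values $\mu$ of the $\lambda_I$. The $p_\mu$ are polynomials of degree less than $2^d$, and they are constant if $A$ is diagonalisable. They are uniquely determined, so $p_{\co\mu}=\co{p_\mu}$. We compute them in polynomial time by solving a linear system of bounded size. Singular matrices need no separate treatment, provided we take $N\ge2^d$.

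If $A$ has a non-real eigenvalue $\alpha$, put $\gamma=\alpha/|\alpha|$. Otherwise put $\gamma=1$. Since the instance is elementary, $\mu/|\mu|\in\{\pm1,\pm\gamma,\pm\co\gamma\}$ for every $\mu$. If $\gamma$ is a root of unity, then its order is at most $2\deg(\gamma)^2=L^{O(1)}$, so we can detect this and find the order in polynomial time. We prove Proposition~\ref{prop:tail}(b) separately in the two cases.

\paragraph{The case where $\gamma$ is not a root of unity.}
Then $A$ is diagonalisable. Fix the parity of $n$, and group the terms of \eqref{eq:exppoly} by their modulus $\rho$. This gives
\[
u(A^n)=\sum_\rho\bigl(c_\rho+\re(a_\rho\gamma^n)\bigr)\rho^n,
\]
with $L^{O(1)}$-bounded coefficients and $c_\rho\in\RR$. If all the coefficients are zero, the test is null. Otherwise divide by $\rho^n$ for the largest $\rho$ with $(a_\rho,c_\rho)\ne(0,0)$. The remaining terms contribute at most $e^{L^{O(1)}-\delta(A)n}$. By Lemma~\ref{lem:dominant}, the test is governed beyond $N=(L/\delta(A))^{O(1)}$. Lemmas~\ref{lem:torus} and~\ref{lem:arcs}, with $s=1$, complete the argument.

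\paragraph{The case where $\gamma$ is a root of unity.}
Let $q$ be twice the order of $\gamma$, and fix a residue class $r$ modulo $q$, with $0\le r<q$. On this class,
\[
u(A^n)=\sum_\rho g_\rho(n)\,\rho^n,\qquad\text{where }g_\rho=\sum_{|\mu|=\rho}(\mu/\rho)^r\,p_\mu.
\]
Each $g_\rho$ is a real polynomial of bounded degree with $L^{O(1)}$-bounded coefficients. For $n\ge2$, the number $g_\rho(n)$ has degree $L^{O(1)}$ and height at most $L^{O(1)}\log n$. By \eqref{eq:liouville}, it is either zero or between $n^{-L^{O(1)}}$ and $n^{L^{O(1)}}$ in absolute value. Distinct values of $\rho$ differ by a factor of at least $e^{\delta(A)}$. Hence, beyond $N=(L/\delta(A))^{O(1)}$, the sign of $u(A^n)$ is that of $g_\rho(n)$ for the largest $\rho$ with $g_\rho(n)\ne0$. If there is no such $\rho$, then $u(A^n)=0$.

Let $Y$ consist of $N$ and the real roots greater than $N$ of all nonzero $g_\rho$, taken over all tests of the basis. The signs of the $g_\rho$ are constant between consecutive points of $Y$, and after its last point. So it suffices to examine those $n>N$ in the residue class that lie in $[y,y+q]$ for some $y\in Y$. There are polynomially many such $n$, each of polynomial bit length, and at each of them the signs of the $g_\rho$ are computable in polynomial time. We repeat this for all $q$ classes. This completes the proof of Proposition~\ref{prop:tail}.\qed

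\section{A Lower Bound}\label{sec:hard}

In this section we prove Theorem~\ref{thm:hard}. Manders and Adleman~\cite{MA78} showed that the following problem is $\NP$-complete: given integers $a,b,c$ in binary, is there an integer $x$ with
\begin{equation}\label{eq:congruence}
1\le x<c\qquad\text{and}\qquad x^2\equiv a\pmod b\ ?
\end{equation}
We may assume that $0\le a<b$ and $c\ge2$. Put $H=\max(b,c)$.

The idea is to follow a slowly expanding spiral. After $y$ full turns and $x$ further steps, the expansion has moved the point to the right by an amount proportional to $by$. The curvature of the circle has moved it to the left by an amount proportional to $x^2$. A thin vertical rectangle can therefore test the equation $x^2-by=a$.

\subsection{An ideal spiral}

Let $C_0$ be a sufficiently large integer that depends only on $d$. Define
\[
M=C_0H^3,\quad\eta=\frac{2\pi}M,\quad\kappa=\frac{\eta^2}2,\quad
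\beta=\frac{\kappa b}M,\quad\mu=e^{\beta+i\eta},\quad n_0=5H^2M.
\]
Note that $\kappa H^6=2\pi^2/C_0^2$ and $n_0\beta\le5\kappa H^3$. For $0<t<1$, let
\[
Q_t=\{z\in\CC:\ |\re z-1+\kappa a|\le t\kappa,\ \ (1-t)\eta\le\im z\le(c-1+t)\eta\}.
\]

\begin{lemma}\label{lem:spiral}
If \eqref{eq:congruence} has a solution, then $\mu^n\in Q_{1/4}$ for some $0\le n\le n_0$. If $\mu^n\in Q_{3/4}$ for some $0\le n\le n_0$, then \eqref{eq:congruence} has a solution.
\end{lemma}
\begin{proof}
Let $0\le n\le n_0$, and suppose that $n=My+x$ with integers $x,y$ and $0<x\le2H$. Then $\mu^n=e^{n\beta}e^{i\eta x}$, where $n\beta=\kappa(by+bx/M)\le5\kappa H^3$. Taylor expansion gives
\begin{align*}
\re\mu^n&=\bigl(1+n\beta+O(\kappa^2H^6)\bigr)\bigl(1-\kappa x^2+O(\kappa^2H^4)\bigr)
=1+\kappa\bigl(by-x^2+O(1/C_0)\bigr),\\
\im\mu^n&=\bigl(1+O(\kappa H^3)\bigr)\bigl(\eta x+O(\eta^3H^3)\bigr)=\eta\bigl(x+O(1/C_0)\bigr).
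\end{align*}
We choose $C_0$ so that both errors $O(1/C_0)$ are less than $1/8$ in absolute value.

Let $x$ solve \eqref{eq:congruence}. The integer $y=(x^2-a)/b$ lies in $[0,H^2]$, because $a<b$. Hence $n=My+x$ lies in $[0,n_0]$, and the expansions give $\mu^n\in Q_{1/4}$.

Conversely, let $\mu^n\in Q_{3/4}$, and write $n=My+x$ with $-M/2<x\le M/2$. The real and imaginary parts of $\mu^n$ are positive, so $0<\eta x<\pi/2$. Since $|\mu^n|\ge1$, we have $\sin(\eta x)\le\im\mu^n\le H\eta$, and so $x\le\pi H/2\le2H$. The expansions therefore apply. They give $|by-x^2+a|\le7/8$ and $1/8\le x\le c-1/8$. As $x$ and $y$ are integers, $x$ solves \eqref{eq:congruence}.
\end{proof}

\subsection{A rational instance}

Identify $\RR^d$ with $\CC\times\RR^{d-2}$, and let $A_0(z,w)=(\mu z,e^\beta w)$. Put $\tau=\kappa/(100n_0)$. We construct a rational matrix $A$ with $\|A-A_0\|\le\tau$ in the Euclidean operator norm, and with Galois group $\Sym_d$.

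By a classical construction of van der Waerden~\cite{vdW}, there is a monic $g\in\ZZ[x]$ of degree $d$ such that every monic integer polynomial of degree $d$ congruent to $g$ modulo $30$ has Galois group $\Sym_d$. (One prescribes the factorisations modulo $2$, $3$ and $5$.) Let $D$ be an integer with $30d/\tau\le D\le60d/\tau$. Choose an integer matrix $B$ that is congruent modulo $30$ to the companion matrix of $g$, and whose entries are within $30$ of those of $DA_0$. Then $A=B/D$ has both properties.

Let $P_1=\{v\}$, where $v=(1,0,\dots,0)$. Let $P_2=Q\times[-\kappa',\kappa']^{d-2}$, where $Q$ is a rational axis-parallel rectangle with $Q_{0.4}\subseteq Q\subseteq Q_{0.6}$, and $\kappa'\in[\kappa/2,\kappa]$ is rational. Constructing $A$ and $P_2$ requires only $O(\log H)$ bits of $\pi$ and of a few values of $\exp$, $\sin$ and $\cos$. So it takes polynomial time.

For $n\le n_0$, a telescoping sum gives
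\[
\|A^n-A_0^n\|\le n\tau(e^\beta+\tau)^{n-1}\le n_0\tau\,e^{n_0(\beta+\tau)}\le\kappa/10.
\]
Since $A_0^nv=(\mu^n,0)$ and $\kappa\le\eta$, it follows that for these $n$,
\[
\mu^n\in Q_{1/4}\ \Longrightarrow\ A^nv\in P_2\ \Longrightarrow\ \mu^n\in Q_{3/4}.
\]

It remains to exclude $n>n_0$. We have $\tau\le\beta/2\le e^\beta-e^{\beta/2}$, so $\|Aw\|\ge e^{\beta/2}\|w\|$ for all $w\in\RR^d$. Thus, for $n>n_0$,
\[
\|A^nv\|^2\ge1+n\beta>1+5\kappa H^2.
\]
On the other hand, we may assume that $d\kappa\le1$. Every point of $P_2$ then has squared norm at most
\[
(1+\kappa)^2+2\kappa H^2+(d-2)\kappa^2\le1+5\kappa H^2.
\]
So $A^nv\notin P_2$. By Lemma~\ref{lem:spiral}, a collision occurs if and only if \eqref{eq:congruence} has a solution. This proves Theorem~\ref{thm:hard}.\qed

\section{Conclusions}\label{sec:conclusions}

\subsection{Proofs of Theorems~\ref{thm:main} and~\ref{thm:fast}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
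By Lemma~\ref{lem:basis}, we must decide whether some basis certifies some power $A^n$. Compute the threshold $N$ of Proposition~\ref{prop:tail}. It is at most $2^{L^{O(1)}}$ in both parts of the proposition, since $\delta(A)\ge2^{-L^{O(1)}}$ in fixed dimension. Guess a basis, and guess whether $n>N$ or $n\le N$. In the first case, apply Proposition~\ref{prop:tail}. In the second case, guess $n$ in binary. Repeated squaring gives circuits of polynomial length for the entries of $A^n$, and hence for the tests. We check \eqref{eq:system} using Lemma~\ref{lem:circuit}.

This is an $\NP^{\PosSLP}$ algorithm. All constants are effective in $d$, so it decides admissible instances of every dimension. It never computes a Galois group: an admissible instance that is not elementary is generic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fast}]
For fixed $d$ there are $L^{O(1)}$ bases. For each of them, Proposition~\ref{prop:tail}(b) treats all $n>N$ in polynomial time, where $N=(L/\delta(A))^{O(1)}$. For each $n\le N$ we compute $A^n$ exactly over $\QQ(\theta)$, in time polynomial in $L$ and $n$. A test involves only a bounded number of further algebraic numbers, so its sign can be found in time polynomial in $L$ and $n$ as well. This proves the first assertion.

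Suppose that $A$ is rational, with numerators and denominators at most $H\ge2$ in absolute value. The numbers $|\lambda_I/\lambda_J|-1$ then have bounded degree and height $O(\log H)$. By \eqref{eq:liouville}, $\delta(A)\ge H^{-O(1)}$, which proves (1). For (2), we show in Appendix~\ref{apx:density} that the integer matrices with Galois group $\Sym_d$ and with $1/\delta(A)$ at most the bit length of $A$ have density one.
\end{proof}

\subsection{Discussion}

Theorem~\ref{thm:main} shows that, for almost all linear loops with any number of variables, safety is decidable for every rational polyhedral precondition and error set. No robustness is assumed: the polytopes may be unbounded or lower-dimensional, and a collision may be a mere touching. The result also covers rational affine loops $x\mapsto Ax+b$ with generic $A$, since we can move the unique fixed point to the origin.

The hypothesis on the matrix cannot simply be dropped without progress in number theory. The two four-dimensional reductions of~\cite{COW15} use a repeated pair of non-real eigenvalues and two non-real pairs of equal modulus, respectively. By Lemma~\ref{lem:relations}, such instances are not admissible.

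Two questions remain open. First, our argument does not extend the semialgebraic results of~\cite{AOW19,AOW21} to higher dimension. A general polynomial in the entries of $A^n$ can have several independent dominant frequencies even when $A$ is generic, and it is the restriction to minors that rules this out. Second, 3DPCP now lies between $\NP$-hardness and membership in $\NP^{\PosSLP}$. In fixed dimension, our algorithm uses the oracle only to find the sign of a test at one index $n$ given in binary. A polynomial-time method for that task would show that 3DPCP is $\NP$-complete.

\appendix

\section{Proof of Lemma~\ref{lem:circuit}}\label{apx:circuits}

The degrees of the inputs $\beta_1,\dots,\beta_t$ add up to at most $S$, so the inputs generate a field of degree at most $2^S$. Their heights are $O(S)$. Each gate at most doubles the largest height so far and adds $\log2$. So the value is $2^{O(S)}$-bounded.

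To find its sign, we carry numerators and denominators separately, which reduces the task to circuits without division. Such a circuit computes $p(\beta_1,\dots,\beta_t)$, where $p$ is an integer polynomial of degree $2^{O(S)}$ whose coefficients have total absolute value at most $2^{2^{O(S)}}$. By \eqref{eq:liouville}, the value is either zero or at least $\zeta=2^{-2^{ES}}$ in absolute value, for an absolute integer constant $E$. Within distance $1$ of $(\beta_1,\dots,\beta_t)$, the polynomial $p$ has Lipschitz constant at most $2^{2^{O(S)}}$.

Each $\beta_i$ is a simple root of its minimal polynomial. The first derivative of that polynomial at $\beta_i$ is at least $2^{-S^{O(1)}}$ in absolute value, and the second derivative is at most $2^{S^{O(1)}}$ within distance $1$ of $\beta_i$. Hence there is $V=2^{S^{O(1)}}$ such that a Newton step turns an error $\nu\le1/(2V)$ into an error of at most $V\nu^2$. Compute a rational starting point with error at most $1/(2V)$, in polynomial time. After $l$ Newton steps the error is at most $2^{-2^l}$.

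With $l=O(S)$ we obtain circuits of polynomial size for rationals $\tilde\beta_i$ such that $p(\tilde\beta_1,\dots,\tilde\beta_t)$ is within $\zeta/3$ of the true value. The number $\zeta$ has a small circuit, by repeated squaring. Comparing the approximation with $\pm\zeta/2$ determines the sign, and after clearing denominators these comparisons are $\PosSLP$ queries.\qed

\section{Almost All Integer Matrices}\label{apx:density}

Fix $d$. Density refers to the integer matrices with entries in $[-H,H]$, as $H\to\infty$.

The characteristic polynomial of a matrix of indeterminates has Galois group $\Sym_d$, because companion matrices specialise it to every monic polynomial of degree $d$. Cohen's theorem~\cite{Coh81} states that the Galois group of a polynomial over $\QQ(t_1,\dots,t_s)$ is preserved by all but $O(H^{s-1/2}\log H)$ integer specialisations in $[-H,H]^s$. So the matrices with Galois group $\Sym_d$ have density one. With rational polytopes, they give admissible instances.

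We turn to the gap. Let $Z$ be the set of real matrices that are singular, or whose eigenvalues satisfy $\prod_i\lambda_i^{e_i}=1$ for some nonzero $e\in\{-2,\dots,2\}^d$. Clearing denominators and multiplying these conditions together gives a nonzero symmetric polynomial in the eigenvalues. Hence $Z$ is the zero set of a nonzero polynomial in the matrix entries. It is closed and has measure zero.

Let $\nu>0$. Choose a finite union $\Omega$ of closed boxes in $[-1,1]^{d\times d}\setminus Z$, of relative volume at least $1-\nu$. By compactness, on $\Omega$ the eigenvalues are bounded away from $0$ and $\infty$, and all the products $\prod_i\lambda_i^{e_i}$ above are bounded away from $1$. Whenever $|\lambda_I|\ne|\lambda_J|$, the number $|\lambda_I/\lambda_J|^2$ is one of these products. So there is $\delta_0>0$ with $\delta(X)\ge\delta_0$ for all $X\in\Omega$.

Now let $A=HX$ with $X\in\Omega$. If $|I|=|J|$, then $\lambda_I/\lambda_J$ is the same for $A$ as for $X$. If $|I|\ne|J|$, then for $A$ the quantity $|\log|\lambda_I/\lambda_J||$ is at least $\log H$ minus a constant depending on $\Omega$. Thus $\delta(A)\ge\delta_0$ once $H$ is large. The proportion of integer matrices $A$ with $A/H\in\Omega$ tends to the relative volume of $\Omega$, and only finitely many integer matrices have bit length below $1/\delta_0$. So the matrices whose bit length is at least $1/\delta(A)$ have lower density at least $1-\nu$. As $\nu$ was arbitrary, they have density one.\qed

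\end{document}
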